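\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{prop}[theorem]{PROPOSITION}
\newtheorem{lem}[theorem]{LEMMA}
\newtheorem{corollary}[theorem]{COROLLARY}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{DEFINITION}
\newtheorem{rmk}[theorem]{REMARK}

\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}^{*}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}

\title{A commutator proof of the $F$-equivalence of general linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hayat and Loko proved that a linear control system whose generator $\A$ has a Riesz basis of eigenvectors and order $\alpha>1$ is, under spectral conditions, feedback equivalent to $\partial_t v=(\A-\lambda)v$ for arbitrarily large $\lambda$. We give a short and elementary proof. The transformation is obtained as $e^{\lambda G}$, where $G$ is an explicit bounded operator independent of $\lambda$, so it is invertible by construction. The proof rests on one matrix estimate and one commutator identity. It also removes the non-resonance condition on $\lambda$ and allows a larger class of control operators.
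\end{abstract}

\maketitle

\section{Introduction}

A control system is rapidly stabilizable if feedback can make its solutions decay at any prescribed exponential rate. We consider this question for
\begin{equation}\label{eq:sys}
\partial_t u=\A u+Bw(t),
\end{equation}
where $\A$ generates a semigroup, the control $w(t)$ belongs to $\CC^m$, and $B$ may be unbounded. Classical answers are based on Riccati equations or Gramians \cite{LT,Komornik,Urquiza}.

The method of \emph{$F$-equivalence}, or \emph{Fredholm backstepping}, asks for more: a feedback $w=Ku$ together with an isomorphism $T$ that conjugates $\A+BK$ to $\A-\lambda$. In finite dimension it originates with Brunovsk\'y \cite{Brunovsky}; see also \cite{Coron}. Coron and L\"u \cite{CL} introduced it for the Korteweg--de Vries equation. It was then developed for the Schr\"odinger equation \cite{CGM}, the water tank \cite{CHXZ}, and skew-adjoint operators of any order $\alpha>1$ \cite{GHXZ}. Hayat and Loko \cite{HL} established it for operators of order $\alpha>1$ with a Riesz basis of eigenvectors, without requiring admissibility or exact controllability in the state space.

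The proof in \cite{HL} is built on the infinite Cauchy matrix with entries $(\lambda_n-\lambda_p+\lambda)^{-1}$, where the $\lambda_n$ are the eigenvalues of $\A$. This matrix is shown to be invertible by Fredholm theory, duality and a completeness argument. The coefficients of $K$ are then estimated by a bootstrap, and a further spectral argument shows that $T$ is invertible. Gagnon, Hayat, Marx, Xiang and Zhang \cite{GHMXZ} recently found a more direct route, for self-adjoint or skew-adjoint $\A$ and coefficients of $B$ bounded above and below. They invert the Cauchy matrix explicitly with infinite products, and obtain the invertibility of $T$ from lower bounds on the coefficients of $K$. Both works exclude the resonant values $\lambda=\lambda_p-\lambda_n$.

In this paper we prove the theorem of \cite{HL} without inverting any matrix. We write down a bounded operator $G$ and a linear form $L$ such that
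\begin{equation}\label{eq:comm}
GB=0,\qquad G\A-\A G=BL-\Id,
\end{equation}
and we take
\begin{equation}\label{eq:TK}
T=e^{\lambda G},\qquad K=-\int_0^\lambda Le^{\tau G}\,d\tau .
\end{equation}
The inverse of $T$ is $e^{-\lambda G}$, and the conjugacy follows by differentiating $e^{-\tau G}\A e^{\tau G}$.

The finite-dimensional algebra behind \eqref{eq:comm} is classical. Up to transposition and diagonal scaling, $G$ is the differentiation matrix of Lagrange interpolation studied by Calogero \cite{Calogero}, and the second identity in \eqref{eq:comm} is the rank-one relation of the Calogero--Moser system \cite{KKS}. What we add is that this matrix remains bounded in the setting of \cite{HL} and generates the $F$-equivalence. We are not aware of an earlier use of it for this purpose.

\section{Notation and assumptions}\label{sec:notation}

The setting is that of \cite{HL}. Let $X$ be a complex Hilbert space and let $\A$ generate a $C^0$ semigroup on $X$. We write $\N=\{1,2,\dots\}$.

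\medskip
\noindent\textbf{Assumptions.} The space $X$ has a Riesz basis $(\varphi_n^i)_{1\le i\le m,\,n\in\N}$ with $\A\varphi_n^i=\lambda_n^i\varphi_n^i$. Moreover, there are $\alpha_1,\dots,\alpha_m>1$ and $c_0,C_0>0$ such that, for all $i$, $n$ and $p$,
\begin{gather}
c_0\,n^{\alpha_i}\le 1+|\lambda_n^i|\le C_0\,n^{\alpha_i},\label{eq:growth}\\
|\lambda_n^i-\lambda_p^i|\ge c_0\,n^{\alpha_i-1}|n-p|.\label{eq:gap}
\end{gather}
The $m$ families may share eigenvalues. If one of them is finite, it suffices to restrict the indices accordingly in what follows.

\medskip
\noindent\textbf{Spaces.} For $s\in\R$, let $\HH_i^s$ be the Hilbert space of formal series $u=\sum_n u_n\varphi_n^i$ such that
\[
\|u\|_{\HH_i^s}^2:=\sum_{n} n^{2s}|u_n|^2<\infty .
\]
For $\vec s\in\R^m$, set $\HH^{\vec s}=\HH_1^{s_1}\oplus\dots\oplus\HH_m^{s_m}$. A scalar added to $\vec s$ is added to each component. The Riesz basis property says that $\HH^{\vec 0}=X$, with equivalent norms.

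The operator $\A$ acts on such series by $u_n\mapsto\lambda_n^iu_n$. By \eqref{eq:growth}, it is bounded from $\HH_i^{s+\alpha_i}$ to $\HH_i^s$, and
\begin{equation}\label{eq:domA}
\{u\in\HH_i^s:\ \A u\in\HH_i^s\}=\HH_i^{s+\alpha_i}.
\end{equation}
As $\A$ generates a semigroup on $X$, the number $\omega:=\sup_{i,n}\operatorname{Re}\lambda_n^i$ is finite. Hence $\A$, with domain \eqref{eq:domA}, generates on every $\HH_i^s$ the diagonal semigroup $u_n\mapsto e^{\lambda_n^it}u_n$, whose norm is at most $e^{\omega t}$.

The control operator is $Bw=\sum_{i=1}^m w_iB_i$, where $B_i=\sum_n b_n^i\varphi_n^i$. The coefficient $b_n^i$ is written $\langle B_i,\widetilde{\varphi_n}^i\rangle$ in \cite{HL}.

\begin{defn}\label{def:closed}
Let $K$ be a linear map from a space of series to $\CC^m$. The \emph{closed-loop operator} in $\HH^{\vec s}$ is $\A+BK$, computed coefficientwise, with domain
\[
\{u\in\HH^{\vec s}:\ Ku\text{ is defined and }\A u+BKu\in\HH^{\vec s}\}.
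\]
The closed-loop system is \emph{exponentially stable with decay rate $\mu$} in $\HH^{\vec s}$ if this operator generates a $C^0$ semigroup whose norm is at most $Ce^{-\mu t}$ for some constant $C$.
\end{defn}

\section{Main results}

\begin{theorem}\label{th:main}
Let $\A$ be as in Section \ref{sec:notation}. Let $\vec\beta\in\R^m$ and $\gamma_i\in[0,\alpha_i-1)$, and suppose that for some $c_1,c_2>0$
\begin{equation}\label{eq:b}
c_1n^{-\beta_i}\le|b_n^i|\le c_2n^{-\beta_i+\gamma_i},\qquad n\in\N,\quad 1\le i\le m .
\end{equation}
Then for every $\lambda\in\R$ there are a feedback $K$, which belongs to $\LL(\HH^{\vec\beta+1/2+\varepsilon},\CC^m)$ for all $\varepsilon>0$, and a linear map $T$ with the following properties. For every $\vec r$ such that
\begin{equation}\label{eq:r}
\tfrac12-\alpha_i<r_i<\alpha_i-\tfrac12-\gamma_i,\qquad 1\le i\le m,
\end{equation}
the map $T$ is an isomorphism of $\HH^{\vec\beta+\vec r}$, the operator $\A+BK$ generates a $C^0$ semigroup on this space, and
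\begin{equation}\label{eq:conj}
T\,e^{t(\A+BK)}=e^{t(\A-\lambda)}\,T,\qquad t\ge0 .
\end{equation}
That is, $v=Tu$ transforms $\partial_tu=\A u+BKu$ into $\partial_tv=\A v-\lambda v$. In particular, given $\mu>0$, every $\lambda\ge\omega+\mu$ yields a closed-loop system that is exponentially stable with decay rate $\mu$ in all these spaces.
\end{theorem}

\begin{rmk}[Comparison with \cite{HL}]
Theorem \ref{th:main} contains Theorem 3.3 of \cite{HL} and its special case $\vec\beta=0$, which is Theorem 3.1 there. Those theorems assume $\gamma_i<(\alpha_i-1)/2$ and $|r_i|<\alpha_i-\frac12-\gamma_i$. They provide some $\lambda$ above any given threshold, with $K\in\LL(\HH^{\vec\beta+\vec\alpha/2},\CC^m)$. Our feedback has this regularity because $\alpha_i/2>1/2$. Their hypothesis $B_i\in\HH_i^{\beta_i-\alpha_i/2}$ is not needed here.
\end{rmk}

The choice $\vec\beta=-\vec r$ gives the corresponding extension of \cite[Corollary 3.5]{HL}.

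\begin{corollary}[Rapid stabilization]
Let $\gamma_i\in[0,\alpha_i-1)$ and let $\vec r$ satisfy \eqref{eq:r}. If $c_1n^{r_i}\le|b_n^i|\le c_2n^{r_i+\gamma_i}$ for all $i$ and $n$, with $c_1,c_2>0$, then \eqref{eq:sys} is rapidly stabilizable in $X$.
\end{corollary}

\section{Strategy and outline}\label{sec:strategy}

As in \cite{HL}, we treat the $m$ families separately. We fix $i$ and omit it from the notation until Section \ref{sec:end}. Set
\[
Y^r:=\HH_i^{\beta+r},\qquad
\mathcal I:=\big(\tfrac12-\alpha,\ \alpha-\tfrac12-\gamma\big),\qquad
\mathcal J:=\big(\tfrac12,\ \alpha-\tfrac12-\gamma\big).
\]
The interval $\mathcal J$ is nonempty because $\gamma<\alpha-1$. If $s\in\mathcal J$, then both $s$ and $s-\alpha$ lie in $\mathcal I$.

\medskip
\noindent\textbf{Principle of the approach.} This paragraph only explains how $G$ is found. The equations to be solved, with the usual normalization \cite{Coron,CGM}, are
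\begin{equation}\label{eq:op}
TB=B,\qquad T(\A+BK)=(\A-\lambda)T .
\end{equation}
For $\lambda=0$ they have the solution $(T,K)=(\Id,0)$. Substituting $T=\Id+\lambda G$ and $K=-\lambda L$ and keeping the terms of first order in $\lambda$ gives \eqref{eq:comm}. The entry $(p,n)$ of the commutator identity reads
\[
(\lambda_n-\lambda_p)G_{pn}=b_p\,L\varphi_n-\delta_{pn}.
\]
The case $p=n$ forces $L\varphi_n=1/b_n$. The case $p\ne n$ then gives $G_{pn}$, and $GB=0$ gives the diagonal of $G$. We therefore define
\begin{equation}\label{eq:G}
Lu:=\sum_{n}\frac{u_n}{b_n},\qquad
(Gu)_p:=b_p\sum_{n\ne p}\frac{u_n/b_n-u_p/b_p}{\lambda_n-\lambda_p}.
\end{equation}

\medskip
\noindent\textbf{Outline of the proof.}
\begin{enumerate}
\item The operator $G$ is bounded on $Y^r$ for $r\in\mathcal I$.
\item The pair $(G,L)$ satisfies \eqref{eq:comm}.
\item The pair $(T,K)$ defined by \eqref{eq:TK} satisfies \eqref{eq:op}.
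\item The map $T$ sends the domain of $\A+BK$ onto that of $\A$.
\end{enumerate}

\section{Proof of Theorem \ref{th:main}}

\subsection{Step 1: $G$ is bounded}

The matrix of $G$ is
\[
G_{pn}=\frac{b_p}{b_n(\lambda_n-\lambda_p)}\quad(n\ne p),\qquad
G_{pp}=\sum_{n\ne p}\frac1{\lambda_p-\lambda_n}.
\]
Related matrices are estimated in \cite{GHXZ,HL}. Here it is enough to dominate the entries by a rank-one kernel plus a convolution kernel.

\begin{lem}\label{lem:G}
Let $r\in\mathcal I$. For $u\in Y^r$ the series defining $(Gu)_p$ converge absolutely, and $G\in\LL(Y^r)$.
\end{lem}

\begin{proof}
For $n\ne p$, write $M=\max(n,p)$, $q=\min(n,p)$ and $d=|n-p|=M-q$. Since $n$ and $p$ can be exchanged in \eqref{eq:gap},
\begin{equation}\label{eq:gap2}
|\lambda_n-\lambda_p|\ge c_0M^{\alpha-1}d\ge c_0d^{\alpha}.
\end{equation}
As $\alpha>1$, the series $G_{pp}$ converges absolutely and is bounded uniformly in $p$.

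We turn to the off-diagonal part. The map $u\mapsto(n^{\beta+r}u_n)_n$ is an isometry from $Y^r$ onto $\ell^2$. In these coordinates, by \eqref{eq:b} and \eqref{eq:gap2}, the entries have modulus
\[
\frac{p^{\beta+r}}{n^{\beta+r}}\,|G_{pn}|\le\frac{c_2}{c_0c_1}\,\kappa_{pn},\qquad\text{where }\ 
\kappa_{pn}:=\frac{p^{r+\gamma}n^{-r}}{M^{\alpha-1}d}.
\]
Choose $\theta\in(\frac12,1]$ such that
\[
\max(r+\gamma,-r)\le\alpha-\theta,\qquad \gamma\le\alpha-2\theta .
\]
This is possible because both inequalities are strict for $\theta=\frac12$. Let $a=r+\gamma$ if $p>n$, and $a=-r$ if $p<n$. Then
\[
p^{r+\gamma}n^{-r}=(M/q)^{a}q^{\gamma}\le(M/q)^{\alpha-\theta}q^{\alpha-2\theta}=M^\alpha(np)^{-\theta}.
\]
Using $M=d+q$ and $q(np)^{-\theta}=q^{1-\theta}M^{-\theta}\le M^{1-2\theta}\le d^{1-2\theta}$, we obtain
\[
\kappa_{pn}\le(np)^{-\theta}\,\frac{d+q}{d}\le\frac1{n^\theta p^\theta}+\frac1{|n-p|^{2\theta}} .
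\]
Since $2\theta>1$, both kernels on the right define bounded operators on $\ell^2$: the first by the Cauchy--Schwarz inequality, the second as a convolution with a summable sequence. We have estimated the moduli of the entries, so absolute convergence follows as well.
\end{proof}

\subsection{Step 2: the commutator identity}

\begin{lem}\label{lem:comm}
Let $s\in\mathcal J$. Then $L\in\LL(Y^s,\CC)$, $B\in Y^{s-\alpha}$, $GB=0$, and
\[
G\A-\A G=BL-\Id\quad\text{in }\LL(Y^s,Y^{s-\alpha}).
\]
\end{lem}

\begin{proof}
By \eqref{eq:b} and the Cauchy--Schwarz inequality,
\[
\sum_n\Big|\frac{u_n}{b_n}\Big|\le\frac1{c_1}\Big(\sum_nn^{-2s}\Big)^{1/2}\|u\|_{Y^s},\qquad
\|B\|_{Y^{s-\alpha}}^2\le c_2^2\sum_nn^{2(s-\alpha+\gamma)} .
\]
Both right-hand sides are finite because $s\in\mathcal J$. By Lemma \ref{lem:G}, formula \eqref{eq:G} defines $G$ on $Y^s$ and on $Y^{s-\alpha}$. For $u=B$ each term of $(Gu)_p$ vanishes, so $GB=0$. Finally, let $u\in Y^s$ and $f_n=u_n/b_n$. Subtracting two absolutely convergent series gives
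\[
(G\A u-\A Gu)_p
=b_p\sum_{n\ne p}\frac{(\lambda_nf_n-\lambda_pf_p)-\lambda_p(f_n-f_p)}{\lambda_n-\lambda_p}
=b_p\sum_{n\ne p}f_n=b_pLu-u_p .\qedhere
\]
\end{proof}

\subsection{Step 3: $T$ is an isomorphism and satisfies the operator equality}

By Lemma \ref{lem:G}, the series $e^{\tau G}=\sum_{k\ge0}\tau^kG^k/k!$ converges in $\LL(Y^r)$ for all $\tau\in\R$ and $r\in\mathcal I$. The spaces $Y^r$ are nested, with continuous inclusions, and $G$ is given by the same formula on each of them. Hence $e^{\tau G}u$ does not depend on the space in which it is computed.

Define $T$ and $K$ by \eqref{eq:TK}. Then $T$ is an isomorphism of $Y^r$ for every $r\in\mathcal I$, with inverse $e^{-\lambda G}$. The form $K$ is bounded on $Y^s$ for every $s\in\mathcal J$, and therefore for every $s>\frac12$.

\begin{lem}\label{lem:op}
Let $s\in\mathcal J$. Then $TB=B$, and $T(\A+BK)=(\A-\lambda)T$ in $\LL(Y^s,Y^{s-\alpha})$.
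\end{lem}

\begin{proof}
From $GB=0$ we get $e^{\tau G}B=B$ for all $\tau$. Since $G$ is bounded on both $Y^s$ and $Y^{s-\alpha}$, the map $\tau\mapsto e^{-\tau G}\A e^{\tau G}$ is of class $C^1$ in the norm of $\LL(Y^s,Y^{s-\alpha})$. By Lemma \ref{lem:comm},
\[
\frac{d}{d\tau}\big(e^{-\tau G}\A e^{\tau G}\big)
=e^{-\tau G}(\A G-G\A)e^{\tau G}
=e^{-\tau G}(\Id-BL)e^{\tau G}
=\Id-BLe^{\tau G}.
\]
Integrating from $0$ to $\lambda$ gives $T^{-1}\A T-\A=\lambda\,\Id+BK$, which is the stated equality.
\end{proof}

\subsection{Step 4: well-posedness}

As in \cite{CHXZ,GHXZ,HL}, we transport the target semigroup by $T$. Let $D_r$ be the domain of $\A+BK$ in $Y^r$, in the sense of Definition \ref{def:closed}.

\begin{lem}\label{lem:wp}
Let $r\in\mathcal I$. Then $D_r=T^{-1}Y^{r+\alpha}$, and $\A+BK$ generates the $C^0$ semigroup $T^{-1}e^{t(\A-\lambda)}T$ on $Y^r$.
\end{lem}

\begin{proof}
Since $r<\sup\mathcal J$ and $r+\alpha>\inf\mathcal J$, we can pick $s\in\mathcal J\cap[r,r+\alpha]$. Then
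\[
Y^{r+\alpha}\subset Y^s\subset Y^r\subset Y^{s-\alpha}.
\]
Both $T^{-1}Y^{r+\alpha}$ and $D_r$ are contained in $Y^s$. For the first space, this holds because $T^{-1}$ preserves $Y^s$. For the second, let $u\in Y^r$ satisfy $\A u+Bw\in Y^r$ for some $w\in\CC$. As $B\in Y^{s-\alpha}$, both $u$ and $\A u$ lie in $Y^{s-\alpha}$, so $u\in Y^s$ by \eqref{eq:domA}. (In particular, no extension of $K$ could enlarge $D_r$.)

Now let $u\in Y^s$, so that $Ku$ is defined and $u,Tu\in Y^r$. The map $T$ is a bijection of $Y^{s-\alpha}$ which sends $Y^r$ onto itself. Hence Lemma \ref{lem:op} and \eqref{eq:domA} give
\[
(\A+BK)u\in Y^r\iff(\A-\lambda)Tu\in Y^r\iff Tu\in Y^{r+\alpha}.
\]
Thus $D_r=T^{-1}Y^{r+\alpha}$, and $\A+BK=T^{-1}(\A-\lambda)T$ as unbounded operators on $Y^r$, domains included. The right-hand side is the generator of $T^{-1}e^{t(\A-\lambda)}T$.
\end{proof}

\subsection{End of the proof}\label{sec:end}

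We restore the index $i$. Let $(T_i,K_i)$ be the pairs constructed above, all with the same $\lambda$. For $u=u^1+\dots+u^m$, decomposed along the $m$ families, set
\[
Tu=T_1u^1+\dots+T_mu^m,\qquad Ku=(K_1u^1,\dots,K_mu^m).
\]
These maps do not depend on $\vec r$. By Step 3, $K$ has the stated regularity and $T$ is an isomorphism of $\HH^{\vec\beta+\vec r}$ whenever \eqref{eq:r} holds. The operator $\A+BK$ is the direct sum of the operators $\A+B_iK_i$. By Lemma \ref{lem:wp}, it generates a $C^0$ semigroup satisfying \eqref{eq:conj}. Consequently, in the operator norm of $\HH^{\vec\beta+\vec r}$,
\[
\|e^{t(\A+BK)}\|\le\|T^{-1}\|\,\|T\|\,e^{(\omega-\lambda)t},\qquad t\ge0 .
\]
This proves Theorem \ref{th:main}.\qed

\section{Conclusion and perspectives}

The transformations for different values of $\lambda$ form a one-parameter group, and the theorem of Hayat and Loko follows from the boundedness of its generator. The construction also yields closed formulas for $T$ and $K$ and a bound on their cost. These are not needed for Theorem \ref{th:main} and are given in the appendix. We leave two questions open.
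\begin{itemize}
\item Step 3 makes no use of eigenvectors. Can \eqref{eq:comm} be solved with a bounded $G$ when $\A$ has no Riesz basis of eigenvectors?
\item For $\alpha=1$ the interval $\mathcal J$ is empty, and the off-diagonal part of $G$ resembles a discrete Hilbert transform. Can the argument be adapted by exploiting its cancellations?
\end{itemize}

\appendix
\section{Explicit coefficients and cost}

We work in one family, with the notation of Section \ref{sec:strategy}. Products like those below appear in finite-dimensional pole placement (see \cite{MX}) and in \cite{GHMXZ}. Under its own assumptions, \cite{GHMXZ} proves the bound $Ce^{c\lambda^{1/\alpha}}$ on $T$ and $T^{-1}$ for a suitable $\lambda$ in each interval $[N,N+1]$. Here it holds for every $\lambda$.

\begin{prop}
Let $\lambda\in\R$ and $P_{pn}:=\prod_{k\notin\{n,p\}}\big(1+\frac{\lambda}{\lambda_n-\lambda_k}\big)$. Then
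\begin{equation}\label{eq:explicit}
T_{nn}=P_{nn},\qquad T_{pn}=\lambda G_{pn}P_{pn}\quad(p\ne n),\qquad K\varphi_n=-\lambda P_{nn}/b_n .
\end{equation}
For $r\in\mathcal I$ and $s>\frac12$ there are $C,c>0$, independent of $\lambda$, such that
\[
\|T\|_{\LL(Y^r)}+\|T^{-1}\|_{\LL(Y^r)}+\|K\|_{\LL(Y^s,\CC)}\le Ce^{c|\lambda|^{1/\alpha}} .
\]
\end{prop}

\begin{proof}
By \eqref{eq:gap2} the products converge absolutely, and
\begin{equation}\label{eq:P}
|P_{pn}|\le\prod_{j\ge1}\Big(1+\frac{|\lambda|}{c_0j^\alpha}\Big)^2
\le\exp\Big(2\int_0^\infty\log\Big(1+\frac{|\lambda|}{c_0x^\alpha}\Big)dx\Big)=e^{c'|\lambda|^{1/\alpha}},
\end{equation}
where $c'$ depends only on $c_0$ and $\alpha$.

Define $G_N$ by \eqref{eq:G} with $n,p\le N$, and set $(G_Nu)_p=0$ for $p>N$. Introduce the Lagrange polynomials
\[
\ell_p(z)=\frac1{\pi_p}\prod_{k\le N,\,k\ne p}(z-\lambda_k),\qquad
\pi_p=\prod_{k\le N,\,k\ne p}(\lambda_p-\lambda_k).
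\]
Direct differentiation shows that $(G_N)_{pn}=\frac{b_p\pi_p}{b_n\pi_n}\,\ell_p'(\lambda_n)$ for $n,p\le N$. The numbers $\ell_p'(\lambda_n)$ are the entries of $d/dz$ in the basis $(\ell_p)$ of the polynomials of degree less than $N$. By Taylor's formula, $e^{\lambda\,d/dz}$ is the translation by $\lambda$. Therefore
\begin{equation}\label{eq:finite}
(e^{\lambda G_N})_{pn}=\frac{b_p\pi_p}{b_n\pi_n}\,\ell_p(\lambda_n+\lambda)
=\frac{b_p}{b_n}\,\frac{\prod_{k\le N,\,k\ne p}(\lambda_n-\lambda_k+\lambda)}{\prod_{k\le N,\,k\ne n}(\lambda_n-\lambda_k)} .
\end{equation}

The entries of $G_N$ converge to those of $G$. The proof of Lemma \ref{lem:G} dominates them, uniformly in $N$, by a nonnegative matrix that is bounded on $Y^r$. Hence the $G_N$ are uniformly bounded and, by dominated convergence, tend strongly to $G$. It follows that $e^{\lambda G_N}$ tends strongly to $T$. Letting $N\to\infty$ in \eqref{eq:finite} gives the first two formulas in \eqref{eq:explicit}. The third is the entry $(n,n)$ of the equality $T\A+BK=(\A-\lambda)T$, which follows from Lemma \ref{lem:op}.

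Finally, the proofs of Lemmas \ref{lem:G} and \ref{lem:comm} bound the moduli of the coefficients of $G$ and $L$. Thus \eqref{eq:explicit} and \eqref{eq:P} bound the norms of $T$ and $K$ by a constant times $(1+|\lambda|)e^{c'|\lambda|^{1/\alpha}}$. Replacing $\lambda$ by $-\lambda$ gives the same bound for $T^{-1}$, and any $c>c'$ works.
\end{proof}

\end{document}
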